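\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage[colorlinks=true, allcolors=teal]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of the Minimization Prophet Inequality\\ with Bounded Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the \emph{cost-minimization prophet inequality}, $n$ independent and identically distributed (IID) costs arrive one at a time, and an online algorithm has to pay exactly one of them. For costs in $[1,b]$, Li and Wu (arXiv 2026) proved that thresholds depending only on $b$ and $n$ are $b^{(1-1/n)^n}$-competitive against the expected minimum. They also proved that knowledge of the distribution improves this ratio by a factor of at most $1+\ln b$.

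We give a short proof of both results, with the same constants. The upper bound is a one-line induction based on two pointwise inequalities. It uses no survival functions, no H\"older's inequality and no sum over stopping times, and it covers known and unknown distributions at once. The lower bound is a second one-line induction along the same thresholds.
\end{abstract}

\section{Introduction}

A prophet inequality compares an online stopping rule with a ``prophet'' who sees all realizations in advance. When the realizations are independent non-negative rewards, Krengel and Sucheston~\cite{KS77,KS78} showed that the stopping rule can secure half of the prophet's expected reward. When they are costs, one of which must be paid, no constant factor is possible even for IID variables~\cite{EHLM17,LM24}.

Li and Wu~\cite{LW26} recently studied IID costs that lie in a known interval $[1,b]$, and called such distributions \emph{$b$-bounded}. They found that the best competitive ratio is $b^{(1-1/n)^n}$ up to a logarithmic factor, and that this bound can be attained with no information about the distribution. Their paper derives the bound twice. For a known distribution, it applies H\"older's inequality along the dynamic program. For an unknown distribution, it expands the expected cost over all stopping times and transforms the sum until it telescopes. The agreement of the two answers suggests a question:
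\begin{center}
\emph{Is there one elementary argument that gives the ratio $b^{(1-1/n)^n}$ in both settings?}
\end{center}

\subsection{Our Contributions}

We give such an argument, and obtain short self-contained proofs of the two main results of Li and Wu. Both hold for all $n\geq 2$ and $b>1$, and for distributions with or without atoms.

\begin{theorem}[{\cite[Theorem 1.1]{LW26}}]
\label{thm:known}
Given $n$ IID costs from a known $b$-bounded distribution, the optimal online algorithm is $b^{(1-1/n)^n}$-competitive. For some such distribution, its expected cost is at least $\frac{b^{(1-1/n)^n}}{1+\ln b}$ times that of the prophet.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{LW26}}]
\label{thm:oblivious}
There is a multi-threshold algorithm, depending only on $b$ and $n$, that is $b^{(1-1/n)^n}$-competitive for $n$ IID costs from any $b$-bounded distribution.
\end{theorem}

The theorems, the algorithm and the hard instance are due to Li and Wu; our contribution is the analysis. It has two by-products, neither of which is needed for the main proofs. First, the denominator $1+\ln b$ in Theorem~\ref{thm:known} can be replaced by $1+\min\{n,\ln b\}$ (Section~\ref{ssec:lower}). Second, the guarantees in~\cite{LW26} for a single threshold and for $k$ thresholds can be sharpened (Appendix~\ref{sec:limited}).

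\subsection{A Technical Overview}

The case $n=2$ shows both ideas. Let $\OPT=\E[\min\{X_1,X_2\}]$ and $\rho=\sqrt{\OPT}\geq 1$. The algorithm accepts $X_1$ if $X_1\leq\sqrt b$, and accepts $X_2$ otherwise.

The first idea is to multiply truncated costs. For every $t>0$ and every realization,
\[
\min\{X_1,t\}\cdot\min\{X_2,t\}\leq t\cdot\min\{X_1,X_2\},
\]
so independence gives $\E[\min\{X_i,t\}]\leq\rho\sqrt t$. Taking $t=b$, we see that rejecting $X_1$ costs at most $\rho\sqrt b$ in expectation.

The second idea is to overcharge acceptance by the same factor $\rho$. If the algorithm pays $\rho X_1$ when $X_1\leq\sqrt b$ and $\rho\sqrt b$ otherwise, then it pays exactly $\rho\cdot\min\{X_1,\sqrt b\}$. This is again a truncated cost, so
\[
\ALG\leq\rho\cdot\E[\min\{X_1,\sqrt b\}]\leq\rho^2\cdot b^{1/4}=\OPT\cdot b^{1/4}.
\]

For general $n$ we take $\rho=\OPT^{1/n}$. Each round loses one factor of $\rho$, and the $n$ factors multiply to $\OPT$.

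\subsection{Related Works}

\paragraph{The Analysis of Li and Wu.}
The only earlier proofs of Theorems~\ref{thm:known} and~\ref{thm:oblivious} that we know are those in~\cite{LW26}. The inequality in our Lemma~\ref{lem:truncation} appears there as the combination of Lemmas~2.2 and~2.5, where it is obtained from tail integrals and H\"older's inequality. We prove it instead by the standard device of writing a power of an expectation as the expectation of a product of independent copies.

Li and Wu also iterate this inequality by induction~\cite[Theorem~3.1]{LW26}, but only for the optimal algorithm, whose threshold equals its continuation cost. That equality fails for fixed thresholds, and their proof of Theorem~\ref{thm:oblivious} takes a different route~\cite[Section~4.3]{LW26}. It additionally needs an identity for conditional expectations (Lemma~2.3), a tail bound (Lemma~2.4), a regrouping of the sum over stopping times, an identity for products of thresholds (Lemma~4.3) and a telescoping sum. The overcharging step replaces all five, and makes a separate upper bound for known distributions unnecessary. For the lower bound we use their instance, which builds on one of Livanos and Mehta~\cite{LM24}, and replace the explicit integration of the recursion by Markov's inequality.

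\paragraph{Cost-Minimization Prophet Inequality.}
Livanos and Mehta obtained distribution-dependent ratios through hazard rates~\cite{LM24} and through extreme value theory~\cite{LM25}. Another way around the impossibility results is to give the algorithm more resources. Azar, Biran and Fiat~\cite{ABF26} allow it several choices, and Azar and Biran~\cite{AB26} give it additional copies of the instance.

\subsection{Organization}

Section~\ref{sec:preliminaries} fixes the model and proves our only lemma. Section~\ref{sec:oblivious} proves Theorem~\ref{thm:oblivious}, and Section~\ref{sec:known} proves Theorem~\ref{thm:known}.

\section{Preliminaries}
\label{sec:preliminaries}

\paragraph{Model.}
The costs $X_1,\ldots,X_n$ are IID with values in $[1,b]$, and are revealed in this order. On seeing $X_i$, an online algorithm either pays it and stops, or discards it permanently. If it reaches $X_n$, it must pay $X_n$. An algorithm is \emph{distribution-oblivious} if it is given only $b$ and $n$.

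\paragraph{Notations.}
Let $X$ be a generic cost, let $X^*=\min_i X_i$, and let $\OPT=\E[X^*]$. An algorithm with expected cost $\ALG$ is \emph{$r$-competitive} if $\ALG\leq r\cdot\OPT$ for every $b$-bounded distribution. We set
\[
\rho=\OPT^{1/n}
\qquad\text{and}\qquad
t_k=b^{(1-1/n)^k}\quad\text{for } k=0,1,\ldots,n.
\]
Thus $t_0=b$ and $t_{k+1}=t_k^{1-1/n}$. Since all costs are at least $1$, we have $\rho\geq 1$.

\begin{lemma}
\label{lem:truncation}
For every $t>0$, we have $\E[\min\{X,t\}]\leq\rho\cdot t^{1-1/n}$.
\end{lemma}
\begin{proof}
In the product $\prod_{i=1}^n\min\{X_i,t\}$, one factor is at most $X^*$ and the other $n-1$ factors are at most $t$. As the costs are IID,
\[
\big(\E[\min\{X,t\}]\big)^n=\E\Big[\prod_{i=1}^n\min\{X_i,t\}\Big]\leq\E[X^*]\cdot t^{n-1}=\rho^n\cdot t^{n-1}.\qedhere
\]
\end{proof}

\section{Distribution-Oblivious Online Algorithm}
\label{sec:oblivious}

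We analyze the algorithm of Li and Wu. Since $t_0=b$, it accepts $X_n$ whenever it gets that far.

\begin{tcolorbox}[title=Multi-threshold Algorithm (Li and Wu)]
Accept the first $X_i$ that satisfies $X_i\leq t_{n-i}$.
\end{tcolorbox}

\begin{proof}[Proof of Theorem~\ref{thm:oblivious}]
Let $C_k$ be the expected cost of the algorithm when it is started with $k$ variables left, so that $\ALG=C_n$, and put $C_0=b$. With $k+1$ variables left, the threshold is $t_k$, and the later variables are independent of the current one. Hence, for $0\leq k<n$,
\[
C_{k+1}=\E\big[X\cdot\one(X\leq t_k)+C_k\cdot\one(X>t_k)\big],
\]
where the second term vanishes when $k=0$.

We show by induction that $C_k\leq\rho^k\cdot t_k$. For $k=0$, both sides equal $b$. If the claim holds for some $k<n$, then for every value of $X$,
\begin{equation}
\label{eq:overcharge}
X\cdot\one(X\leq t_k)+C_k\cdot\one(X>t_k)\leq\rho^k\cdot\min\{X,t_k\}.
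\end{equation}
Indeed, for $X\leq t_k$ this holds because $\rho\geq1$, and for $X>t_k$ it is the induction hypothesis. Taking expectations and applying Lemma~\ref{lem:truncation}, we get
\[
C_{k+1}\leq\rho^k\cdot\E[\min\{X,t_k\}]\leq\rho^{k+1}\cdot t_k^{1-1/n}=\rho^{k+1}\cdot t_{k+1}.
\]
This completes the induction, and the case $k=n$ reads $\ALG\leq\OPT\cdot b^{(1-1/n)^n}$.
\end{proof}

\section{Optimal Online Algorithm with Known Distribution}
\label{sec:known}

We now prove the two halves of Theorem~\ref{thm:known}. Let $V_k$ be the least expected cost of an online algorithm that knows the distribution and faces $k$ variables, and put $V_0=b$.

\subsection{Upper Bound on the Competitive Ratio}

The optimal algorithm does at least as well as the one in Section~\ref{sec:oblivious}, so $V_n\leq C_n\leq\OPT\cdot b^{(1-1/n)^n}$.

\subsection{Lower Bound on the Competitive Ratio}
\label{ssec:lower}

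With $k+1\geq 2$ variables left, accepting costs $X$, while by independence the best continuation after rejecting costs $V_k$ in expectation. Together with $V_1=\E[X]$, this gives the usual recursion $V_{k+1}=\E[\min\{X,V_k\}]$ for all $k\geq0$.

Following Li and Wu, take the distribution on $[1,b]$ with
\[
\Pr[X\geq x]=x^{-1/n}\qquad\text{for all } x\in[1,b].
\]
Then $\Pr[X^*\geq x]=1/x$ on $[1,b]$, so $\OPT=1+\int_1^b x^{-1}\,\mathrm{d}x=1+\ln b$. We have $V_0=t_0$, and if $V_k\geq t_k$ for some $k<n$, then
\begin{equation}
\label{eq:lower}
V_{k+1}=\E[\min\{X,V_k\}]\geq t_k\cdot\Pr[X\geq t_k]=t_k^{1-1/n}=t_{k+1}.
\end{equation}
By induction $V_n\geq t_n$, that is, $V_n/\OPT\geq b^{(1-1/n)^n}/(1+\ln b)$. This proves Theorem~\ref{thm:known}.\qed

\paragraph{Remark.}
Round every cost in this instance down to the set $\{1,t_{n-1},\ldots,t_1,t_0\}$. The probabilities in~\eqref{eq:lower} do not change, so we still have $V_n\geq t_n$. The prophet's cost does not increase, and it now also satisfies
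\[
\OPT\leq 1+\sum_{k=0}^{n-1}t_k\cdot\Pr[X^*\geq t_k]=1+n.
\]
The lower bound therefore improves to $b^{(1-1/n)^n}/(1+\min\{n,\ln b\})$. In particular, for every fixed $n$, the optimal ratio is $\Theta(b^{(1-1/n)^n})$ as $b\to\infty$.

\section{Conclusion}

Both bounds come from iterating the map $t\mapsto t^{1-1/n}$. The truncated mean $\E[\min\{X,t\}]$ is at most $\OPT^{1/n}$ times this map for every distribution, and it is at least this map on $[1,b]$ for the hard instance. Overcharging transfers the upper estimate to thresholds that are fixed in advance. Our argument does not determine the exact order of the optimal ratio when $n$ and $b$ both grow, where a gap of $1+\min\{n,\ln b\}$ remains.

\appendix

\section{Algorithms with Limited Thresholds}
\label{sec:limited}

The induction of Section~\ref{sec:oblivious} applies to any sequence of thresholds. Nothing in the main text depends on this appendix.

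\begin{theorem}
\label{thm:general}
Let $\theta_1,\ldots,\theta_n\in[1,b]$ with $\theta_n=b$. The algorithm that accepts the first $X_j$ with $X_j\leq\theta_j$ is $R$-competitive, where
\[
R=\max_{1\leq j\leq n}\frac{\theta_j}{(\theta_1\cdots\theta_j)^{1/n}}.
\]
\end{theorem}
\begin{proof}
Put $s_0=R$ and $s_j=R\cdot(\theta_1\cdots\theta_j)^{1/n}$, so that $s_j\geq\theta_j$ for $1\leq j\leq n$. Let $A_j$ be the expected cost of the algorithm when it is started at $X_{j+1}$, and put $A_n=b$. We show by downward induction that $A_j\leq\rho^{n-j}s_j$. For $j=n$ this is $\theta_n\leq s_n$.

Suppose the claim holds for some $j\geq1$, and let $c=\rho^{n-j}s_j/\theta_j$. Then $c\geq1$ and $A_j\leq c\,\theta_j$. Overcharging as in~\eqref{eq:overcharge} and applying Lemma~\ref{lem:truncation}, we get
\begin{align*}
A_{j-1}&=\E\big[X\cdot\one(X\leq\theta_j)+A_j\cdot\one(X>\theta_j)\big]\\
&\leq c\cdot\E[\min\{X,\theta_j\}]\leq c\cdot\rho\cdot\theta_j^{1-1/n}=\rho^{n-j+1}s_{j-1}.
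\end{align*}
Hence $\ALG=A_0\leq\rho^n s_0=\OPT\cdot R$.
\end{proof}

\paragraph{Single Threshold.}
Let $\theta_1=\cdots=\theta_{n-1}=\sqrt b$. The $j$-th term of the maximum is $b^{\frac{n-j}{2n}}$ for $j<n$, and $b^{\frac{n-1}{2n}}$ for $j=n$. The algorithm is thus $b^{\frac{n-1}{2n}}$-competitive. The bound in~\cite[Theorem~4.1]{LW26} is $2b^{\frac{n-1}{2n}}-b^{\frac1{2n}}$, which is larger for all $n\geq3$.

\paragraph{$k$ Thresholds.}
Suppose that $k$ divides $n$. The algorithm of~\cite[Appendix~C]{LW26} splits the variables into $k$ phases of length $n/k$, and uses the threshold $\tau_z=b^{(k/(k+1))^{k-z}}$ in phase $z$. From $\tau_{z+1}=\tau_z\cdot\tau_z^{1/k}$ we get $\tau_z=\tau_1\cdot(\tau_1\cdots\tau_{z-1})^{1/k}$. For an index $j$ in phase $z$, it follows that
\[
\frac{\theta_j}{(\theta_1\cdots\theta_j)^{1/n}}\leq\frac{\tau_z}{(\tau_1\cdots\tau_{z-1})^{1/k}}=\tau_1.
\]
The algorithm is thus $b^{(k/(k+1))^{k-1}}$-competitive, which removes a factor of $O(\ln b)$ from the guarantee given there.

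\end{document}
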